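\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Yh}{\hat{\mathcal{Y}}}
\newcommand{\K}{\mathfrak{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Rep}{\mathrm{Rep}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title[A short construction of $q,t$-characters at roots of unity]{A short construction of the $t$-analogs of $q$-characters at roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hernandez constructed $q,t$-characters, for generic $q$ and at roots of unity, for the symmetrizable Cartan matrices with $C_{i,j}C_{j,i}\leq 3$ for $i\neq j$. We give a short self-contained proof of this theorem. For generic $q$, each fundamental character is the conjugate of its highest monomial by an explicit product of quantum dilogarithms. A telescoping product shows that it satisfies all the screening conditions, with no reduction to rank two and no distinction between types. The passage to roots of unity rests on one identity between bicharacters. We recover the analogs of Kazhdan--Lusztig polynomials, and the proof also covers the types $A_1^{(1)}$ and $A_2^{(2)}$.
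\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The $q$-characters of Frenkel and Reshetikhin \cite{FR} embed the Grothendieck ring of finite dimensional representations of a quantum affine algebra in a ring of Laurent polynomials. Frenkel and Mukhin proved that the image is cut out by screening operators, one for each node of the Dynkin diagram \cite{FM1}. They also treated the case where $q$ is a root of unity $\epsilon$ \cite{FM2}.

In types $ADE$, Nakajima \cite{Na} deformed these characters by a parameter $t$, both for generic $q$ and at roots of unity. His characters are determined by four axioms, and their existence comes from quiver varieties. Hernandez introduced deformed screening operators \cite{H1} and gave an algebraic construction for generic $q$ in all finite types \cite{H2}. The main theorem of \cite{H3} extends this construction to roots of unity and beyond finite type. We summarize it here; Theorems \ref{generic} and \ref{root} give the precise statements.

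\medskip
\noindent\textbf{Theorem} (Hernandez). \emph{Let $C$ be a symmetrizable generalized Cartan matrix with $C_{i,j}C_{j,i}\leq 3$ for $i\neq j$, and let $r$ be the largest entry of its symmetrizer.}
\begin{enumerate}
\item \emph{The $t$-deformed Frenkel--Mukhin algorithm is well defined, and there is a unique morphism of $q,t$-characters $\chi_{q,t}$.}
\item \emph{If $\epsilon$ has order $s>2r$, normal ordering turns $\chi_{q,t}$ into an injective map $\chi_{\epsilon,t}$ which deforms the $\epsilon$-characters. Its image lies in the completed kernel of every deformed screening operator, and it satisfies Nakajima's fourth axiom.}
\end{enumerate}
\medskip

This collects Theorems 4.9, 4.11, 5.10, 5.16 and Proposition 5.4 of \cite{H3}. There, part (1) is reduced to rank two and relies on the characters computed type by type in \cite{H2}. Part (2) is obtained by reordering products factor by factor, in Sections 5.4 and 5.5 of \cite{H3}. Recently Negu\c{t} \cite{Ne} gave a uniform construction of $t$-deformed characters satisfying the rank one conditions, in finite type and for generic $q$. It uses the shuffle realization of the quantum loop algebra and its simple modules. For $t=1$ and finite type, see also Zeitlin's geometric construction \cite{Ze}.

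Our proof takes place entirely in a quantum torus. For (1) we write down a series $G_l$ such that the fundamental characters are
\[
F_t(Y_{j,l})=G_l\,Y_{j,l}\,G_l^{-1}.
\]
The series $G_l$ interleaves the factors of the corresponding rank one series $G_{i,l}$. A telescoping product shows that $G_lG_{i,l}^{-1}$ satisfies the $i$-th screening condition, and this reduces everything to rank one. For (2) we write the normal ordering map as $\tau(m)=t^{N(m,m)}p_s(m)$, where $p_s$ reduces indices modulo $s$ and $N$ is a bicharacter. All the required properties then follow from
\[
\tau(mm')=t^{2N(m',m)}\tau(m)\tau(m').
\]

Several ingredients are borrowed. The algebras and the map $\tau$ are those of \cite{Na,H1,H2,H3}. Conjugation by the quantum dilogarithm \cite{FK} is a standard tool in cluster theory \cite{FG,KS}, and Lemma \ref{rankone}(i) is a form of the dilogarithm identity of type $A$ (see \cite{Ke}). The order of the factors of $G_l$ is modelled on the mutation sequence of Hernandez and Leclerc \cite{HL}, which is the closest earlier work. See \cite{Bi,FHOO} for its quantum version and \cite{KKN} for its relation with Donaldson--Thomas transformations. Those papers start from characters already known to exist and identify them with cluster variables. Here the conjugation itself proves existence. The idea of seeking a character as a quotient of two series was also suggested by the formulas of Hausel and Mozgovoy \cite{Ha,Mo}. Lemma \ref{negative} is the right-negativity argument of \cite{FM1}. No result of these papers is needed below, except to identify the specialization $t=1$ with the characters of representations.

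Section \ref{background} fixes the Cartan data. Section \ref{algebras} defines the deformed algebras and their rank one subalgebras. Parts (1) and (2) are proved in Sections \ref{secgeneric} and \ref{secroot}. In Section \ref{applications} we deduce the analogs of Kazhdan--Lusztig polynomials, and in Section \ref{complements} we treat further Cartan matrices. A list of notations closes the paper.

\section{Background}\label{background}

\subsection{Cartan matrices}\label{cartan}
Let $C=(C_{i,j})_{i,j\in I}$ be a generalized Cartan matrix, with $I$ finite. Let $r_i$ be positive integers with $r_iC_{i,j}=r_jC_{j,i}$, and put $r=\max_i r_i$. Assume that $C_{i,j}C_{j,i}\leq 3$ for $i\neq j$. With $[k]_z=(z^k-z^{-k})/(z-z^{-1})$, set
\[
c_{i,i}(z)=-z^{r_i}-z^{-r_i},\qquad c_{i,j}(z)=[-C_{i,j}]_{z^{r_i}}\quad(i\neq j).
\]
We use only the following properties, for $i\neq j$.
\begin{itemize}
\item[(C1)] $c_{i,j}(z)=c_{i,j}(z^{-1})\in\NN[z^{\pm1}]$, and $(z^{r_i}-z^{-r_i})c_{i,j}(z)=(z^{r_j}-z^{-r_j})c_{j,i}(z)$.
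\item[(C2)] Every power $z^k$ occurring in $c_{i,j}(z)$ has $|k|<r_j$.
\end{itemize}
To check them, put $b=-r_iC_{i,j}=-r_jC_{j,i}$. Both sides of the last equation in (C1) equal $z^b-z^{-b}$. If $b\neq0$, then $C_{i,j}$ or $C_{j,i}$ is $-1$, so $b\in\{r_i,r_j\}$. The degree $b-r_i$ of $c_{i,j}$ is then less than $r_j$.

Our matrix is $-C'(z)$ in the notation of \cite[Section 7.3.4]{H3}, which is the convention for a general symmetrizable matrix. When the matrix $B(z)$ of \cite{H3} is symmetric, $C_{i,j}\leq-2$ forces $r_i=1$, and so $C'(z)$ is also the matrix $C(z)$ used there.

Throughout, $s$ is an integer with $s=0$ (the generic case) or $s>2r$ (the order of $\epsilon$). The integer $r^\vee$ of \cite{H3} is at least $r$, so its hypothesis $s>2r^\vee$ implies ours. We drop the superscript $s$ when $s=0$.

\subsection{Quantum affine algebras}\label{classical}
Put $\Rep^s=\ZZ[X_{i,l}]_{i\in I,\,l\in\ZZ/s\ZZ}$. In finite type, $X_{i,l}$ stands for a fundamental module, or for its specialization at $q=\epsilon$. The ring homomorphisms $\chi_q$ and $\chi_\epsilon$ send $\Rep$ and $\Rep^s$ to Laurent polynomials in variables $Y_{i,l}$. Let $A_{j,k}^{-1}$ be the Laurent monomial in which $Y_{i,l}$ has as exponent the coefficient of $z^{l-k}$ in $c_{i,j}(z)$. The two facts below serve only to identify our maps at $t=1$.
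\begin{itemize}
\item[(F1)] \cite{FR,FM1} The character $\chi_q(X_{j,l})$ is $Y_{j,l}$ times a polynomial in the $A^{-1}_{i,k}$ with constant term $1$. For every $i$, it lies in the ring generated by the $Y_{i,k}(1+A_{i,k+r_i}^{-1})$ and the $Y_{i',k}^{\pm1}$ with $i'\neq i$.
\item[(F2)] \cite{FM2} The character $\chi_\epsilon(X_{j,l})$ is obtained from $\chi_q(X_{j,l})$ by reducing the second indices modulo $s$.
\end{itemize}

\section{$t$-deformed polynomial algebras}\label{algebras}

\subsection{Monomials and bicharacters}
From now on $Y_{i,l}$ and $A_{i,l}^{-1}$ are independent symbols, for $i\in I$ and $l\in\ZZ/s\ZZ$. We call $l$ their \emph{level}. A \emph{monomial} is a finite commutative product
\[
m=\prod Y_{i,l}^{y_{i,l}(m)}A_{i,l}^{-v_{i,l}(m)},\qquad y_{i,l}(m)\in\ZZ,\quad v_{i,l}(m)\in\NN .
\]
The commutative product of monomials is written $m.m'$. We put $\deg m=\sum v_{i,l}(m)$, and we write $m'\leq m$ if $m'=m.n$ with $n$ a product of symbols $A^{-1}$. Only finitely many monomials lie above a given one.

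Define additive functions $u_{i,l}$ on monomials by
\[
u_{i,l}(Y_{j,k})=\delta_{i,j}\delta_{l,k},\qquad \sum_l u_{i,l}(A_{j,k}^{-1})z^l=z^kc_{i,j}(z)\pmod{z^s-1}.
\]
A monomial is \emph{$i$-dominant} if $u_{i,l}(m)\geq0$ for all $l$, and \emph{$i$-neutral} if $u_{i,l}(m)=0$ for all $l$. It is \emph{dominant} if it is $i$-dominant for every $i$. We put $\hat\Pi(m)=\prod Y_{i,l}^{u_{i,l}(m)}$.

Let $\Lambda$ be the antisymmetric bicharacter, that is, biadditive $\ZZ$-valued function, given by
\begin{equation}\label{Lambda}
\Lambda(Y_{i,l},Y_{j,k})=0,\qquad \Lambda(A_{i,l}^{-1},m)=u_{i,l-r_i}(m)-u_{i,l+r_i}(m).
\end{equation}
This is consistent with antisymmetry. Indeed
\[
\sum_l\Lambda(A_{i,l}^{-1},A_{j,k}^{-1})z^{l-k}=(z^{r_i}-z^{-r_i})c_{i,j}(z),
\]
and by (C1) the right side is symmetric in $i,j$ and odd under $z\mapsto z^{-1}$. When $s=0$, (C2) shows that $\Lambda$ vanishes on two symbols whose levels differ by more than $2r$.

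The bicharacters of \cite{H3} are
\begin{align*}
d_1(m,m')&=\sum_{i,l}\big(v_{i,l+r_i}(m)u_{i,l}(m')+y_{i,l+r_i}(m)v_{i,l}(m')\big),\\
d_2(m,m')&=\sum_{i,l}\big(u_{i,l+r_i}(m)v_{i,l}(m')+v_{i,l+r_i}(m)y_{i,l}(m')\big).
\end{align*}
Taking $m=A_{i,l}^{-1}$ or $m=Y_{i,l}$ gives the first equality below, and antisymmetry gives the second:
\begin{equation}\label{dd}
\Lambda(m,m')=d_1(m,m')-d_2(m',m)=d_2(m,m')-d_1(m',m).
\end{equation}

\subsection{The algebra $\Yh_t^s$}
\begin{defi}
$\Yh_t^s$ is the free $\ZZ[t^{\pm1}]$-module on the monomials, with product $mm'=t^{\Lambda(m,m')}\,m.m'$. Its completion $\Yh_t^{s,\infty}$ consists of the sums with finitely many terms in each degree. The bar involution is the antiautomorphism which fixes every monomial and sends $t$ to $t^{-1}$.
\end{defi}

This is the algebra of \cite{H3}, with the $Y_{i,l}$ inverted. All our constructions are homogeneous for the grading by $y$, and the objects of \cite{H3} are the components with $y\geq 0$. The basis called $\overline A^s$ there consists of the elements
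\[
m^\circ=t^{-d_1(m,m)}m .
\]

Put $a_{i,l}=A_{i,l+r_i}^{-1}$. Then $u_{i,k}(a_{i,l})=-\delta_{k,l}-\delta_{k,l+2r_i}$, and
\begin{equation}\label{comm}
a_{i,l}\,m=t^{2(u_{i,l}(m)-u_{i,l+2r_i}(m))}\,m\,a_{i,l}.
\end{equation}

\subsection{Screening operators and rank one subalgebras}
Consider the $\Yh_t^s$-bimodule generated by symbols $S_{i,l}$, for $l\in\ZZ/s\ZZ$, with $t$ central and
\[
S_{i,l}\,m=t^{2u_{i,l}(m)}m\,S_{i,l},\qquad S_{i,l}=t^{-1}a_{i,l}S_{i,l+2r_i}.
\]
The $i$-th \emph{deformed screening operator} is the $\ZZ[t^{\pm1}]$-linear derivation
\[
S_{i,t}(m)=\sum_l\frac{t^{2u_{i,l}(m)}-1}{t^2-1}\,m\,S_{i,l}.
\]
Let $\K_i^s\subset\Yh_t^s$ be the $\ZZ[t^{\pm1}]$-subalgebra generated by the $i$-neutral monomials and the elements
\[
e_{i,l}=Y_{i,l}(1+ta_{i,l})=Y_{i,l}+Y_{i,l}.a_{i,l}.
\]
An $i$-dominant monomial is uniquely $m=n.Y_{i,l_1}.\cdots.Y_{i,l_h}$ with $n$ $i$-neutral and $l_1\geq\dots\geq l_h$. (For $s>0$, use the representatives $0,\dots,s-1$.) Let $E_i(m)$ be $n\,e_{i,l_1}\cdots e_{i,l_h}$ times the power of $t$ which gives $m$ the coefficient $1$. Its other monomials are $<m$.

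\begin{lem}\label{basis}
The $E_i(m)$ form a basis of $\K_i^s$. This algebra is stable under the bar involution and is annihilated by $S_{i,t}$.
\end{lem}

\begin{proof}
By \eqref{comm}, an $i$-neutral monomial commutes with each $a_{i,l}$. So it commutes with $e_{i,l}$ up to a power of $t$. Put $b_l=Y_{i,l}.a_{i,l}$, so that $u_{i,k}(b_l)=-\delta_{k,l+2r_i}$. For $k\neq l$, \eqref{Lambda} gives
\begin{equation}\label{table}
\Lambda(Y_{i,l},Y_{i,k})=\Lambda(b_l,b_k)=0,\qquad \Lambda(b_l,Y_{i,k})=-\delta_{k,l+2r_i}.
\end{equation}
Hence $e_{i,l}e_{i,k}-e_{i,k}e_{i,l}$ is a combination of $i$-neutral monomials, of the form $b_{l'}.Y_{i,l'+2r_i}$. By induction on the number of factors $e$, every product of generators is a combination of the $E_i(m)$. These are independent because their highest monomials are distinct.

The generators are bar invariant. The derivation $S_{i,t}$ kills the $i$-neutral monomials, and $S_{i,t}(e_{i,l})=Y_{i,l}(S_{i,l}-t^{-1}a_{i,l}S_{i,l+2r_i})=0$.
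\end{proof}

\begin{lem}\label{triangular}
Let $f=\sum_m\lambda_mE_i(m)$ be a possibly infinite sum with $\lambda_m\in\QQ(t)$, and let $d\geq0$.
\begin{enumerate}
\item[(i)] If $f$ has no term of degree $<d$, then its monomials of degree $d$ are $i$-dominant.
\item[(ii)] Suppose that $f$ has finitely many terms of degree $<d$, with coefficients in $\ZZ[t^{\pm1}]$. Then the same is true of $\sum_{\deg m<d}\lambda_m m$, and of the sum of the terms of $f$ of degree $d$ which are not $i$-dominant.
\end{enumerate}
\end{lem}

\begin{proof}
For each $k$, the part of degree $k$ of $f-\sum_{\deg m<k}\lambda_mE_i(m)$ is $\sum_{\deg m=k}\lambda_m m$. Apply this for $k=0,1,\dots,d$.
\end{proof}

Let $\K_i^{s,\infty}$ be the set of sums $\sum\lambda_mE_i(m)$ with $\lambda_m\in\ZZ[t^{\pm1}]$ and finitely many terms in each degree. By the same recursion, it is the closure of $\K_i^s$ in $\Yh_t^{s,\infty}$. So it is a bar stable subalgebra, contained in the completed kernel of $S_{i,t}$. Put
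\[
\K^{s,\infty}=\bigcap_{i\in I}\K_i^{s,\infty}.
\]
In \cite{H3} this algebra is called $\hat{\K}_t^\infty$ for $s=0$ and $\tilde{\K}_t^{s,\infty}$ for $s>0$. By Lemma \ref{triangular}(i), the monomials of lowest degree in any of its nonzero elements are dominant.

\section{$q,t$-characters in the generic case}\label{secgeneric}

In this section $s=0$. For $x=(x_{i,l})$ a finitely supported family in $\NN$, write $X^x=\prod X_{i,l}^{x_{i,l}}$ and $Y^x=\prod Y_{i,l}^{x_{i,l}}$.

\begin{thm}\label{generic}
For each dominant monomial $m$, there is a unique $F_t(m)\in\K^\infty$ in which $m$ has coefficient $1$ and no other dominant monomial occurs.

There is a unique $\ZZ$-linear map $\chi_{q,t}:\Rep\to\Yh_t^\infty$ with the following properties.
\begin{enumerate}
\item $\chi_{q,t}(X^x)$ is $Y^x$ plus terms in monomials $<Y^x$.
\item The image lies in $\K^\infty$.
\item $\chi_{q,t}(X^xX^{x'})=\chi_{q,t}(X^x)\chi_{q,t}(X^{x'})$ if every level in $X^x$ is at most every level in $X^{x'}$.
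\end{enumerate}
This map is injective, and $\chi_{q,t}(X_{j,l})=F_t(Y_{j,l})$.
\end{thm}

The deformed algorithm builds $F_t(m)$ degree by degree. It gives the coefficient $0$ to the dominant monomials other than $m$. To a monomial which is not $i$-dominant it gives the coefficient forced by membership in $\K_i^\infty$, through the recursion in Lemma \ref{triangular}. It is called well defined when this value never depends on the choice of $i$, which is the case exactly when $F_t(m)$ exists. Setting $t=1$ and applying $\hat\Pi$ then gives the same conclusion for the classical algorithm.

\subsection{Formal series}
Let $\F_0$ be the algebra of all formal $\QQ(t)$-linear combinations of monomials in the $a_{i,l}$. A sequence in $\F_0$ converges if each coefficient is eventually constant. Put $\F=\bigoplus_yY^y\F_0$, where $y$ runs over the finitely supported families in $\ZZ$.

Let $\F_i\subset\F$ be the set of elements of the form $\sum\lambda_mE_i(m)$ with $\lambda_m\in\QQ(t)$. Each $\lambda_m$ depends only on the coefficients of the finitely many monomials $\geq m$. Therefore $\F_i$ is the closure of $\QQ(t)\otimes\K_i$, and is a closed subalgebra. In particular it contains every power series in an element of $\F_i\cap\F_0$ without constant term.

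The quantum dilogarithm
\[
\psi(x)=\sum_{h\geq0}\frac{t^hx^h}{(t^2-1)(t^4-1)\cdots(t^{2h}-1)}
\]
satisfies $\psi(t^2x)=(1+tx)\psi(x)$. Consequently
\begin{align}
xf=t^{2}fx\ &\Longrightarrow\ \psi(x)f\psi(x)^{-1}=f(1+tx),\label{psi1}\\
xf=t^{-2}fx\ &\Longrightarrow\ \psi(x)^{-1}f\psi(x)=f(1+t^{-1}x).\label{psi2}
\end{align}

\subsection{The rank one computation}
Define elements of $\F_0$ by
\begin{align*}
G_{i,l}&=\psi(a_{i,l})\psi(a_{i,l+1})\psi(a_{i,l+2})\cdots,\\
P_{i,l}&=\sum_{h\geq1}a_{i,l}\,.\,a_{i,l+2r_i}\,.\cdots.\,a_{i,l+2(h-1)r_i}.
\end{align*}
Call a monomial $m$ \emph{$(i,l)$-decreasing} if
\[
u_{i,k}(m)=0\ \text{ for }k<l,\qquad u_{i,k}(m)\geq u_{i,k+2r_i}(m)\ \text{ for }k\geq l.
\]
Such a monomial is $i$-dominant, since $u_{i,k}(m)=0$ for large $k$.

\begin{lem}\label{rankone}
{\rm (i)} $G_{i,l}=G_{i,l+1}\,\psi(P_{i,l})$.

{\rm (ii)} If $m$ is $(i,l)$-decreasing, then $G_{i,l}\,m\,G_{i,l}^{-1}\in\K_i$.
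\end{lem}

\begin{proof}
Given $k$, write $x_h=a_{i,k+2(h-1)r_i}$ and $U_h=Y_{i,k+2(h-1)r_i}$. By \eqref{comm} we have $x_hx_{h+1}=t^2x_{h+1}x_h$. Two elements $a_{i,k'}$, $a_{i,k''}$ commute unless $|k'-k''|=2r_i$.

(i) Take $k=l$. Conjugate $x_1$ by the factors of $G_{i,l+1}$, from left to right. Only $\psi(x_2),\psi(x_3),\dots$ have an effect, and \eqref{psi2} gives
\[
G_{i,l+1}^{-1}\,x_1\,G_{i,l+1}=x_1\big(1+t^{-1}x_2(1+t^{-1}x_3(\cdots))\big)=P_{i,l}.
\]
Hence $G_{i,l}=\psi(x_1)G_{i,l+1}=G_{i,l+1}\psi(P_{i,l})$.

(ii) Up to a power of $t$, $m$ is the product of an $i$-neutral monomial and of strings $M_h=U_1\cdots U_h$, for various $h$ and various $k$ with $l\leq k<l+2r_i$. The $i$-neutral monomial commutes with $G_{i,l}$. So it suffices to treat $T_h=G_{i,l}M_hG_{i,l}^{-1}$.

Among the $a_{i,k'}$ with $k'\geq l$, only $x_h$ fails to commute with $M_h$, and $x_hM_h=t^2M_hx_h$. Conjugate by the factors of $G_{i,l}$, from right to left. By \eqref{psi1},
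\[
T_h=M_hR_h,\qquad\text{where }R_0=1,\quad R_h=1+tx_hR_{h-1}.
\]
Thus $T_0=1$ and $T_1=e_{i,k}$. For $h\geq2$,
\begin{align*}
U_h(1+tx_h)\,T_{h-1}&=M_h(1+tx_h)R_{h-1}=M_h(R_h+tx_{h-1}R_{h-2})\\
&=T_h+t\,U_{h-1}U_hx_{h-1}\,T_{h-2}.
\end{align*}
Here $U_h(1+tx_h)$ is a generator of $\K_i$, and $U_{h-1}.U_h.x_{h-1}$ is $i$-neutral. So $T_h\in\K_i$ by induction.
\end{proof}

\subsection{The general case}
\begin{lem}\label{strings}
Let $j\neq i$. Every monomial $m$ of $P_{j,l}$ is $(i,l)$-decreasing and commutes with $P_{i,l}$.
\end{lem}

\begin{proof}
If $m$ has $h$ factors and $l'=l+2hr_j$, then
\[
\sum_ku_{i,k}(m)z^k=c_{i,j}(z)\,(z^{l+r_j}+z^{l+3r_j}+\dots+z^{l'-r_j})=c_{i,j}(z)\,\frac{z^{l'}-z^l}{z^{r_j}-z^{-r_j}}.
\]
By (C2), $u_{i,k}(m)=0$ for $k\leq l$. Multiplying by $1-z^{-2r_i}$ and using (C1), we get
\[
\sum_k\big(u_{i,k}(m)-u_{i,k+2r_i}(m)\big)z^k=z^{-r_i}c_{j,i}(z)\,(z^{l'}-z^l).
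\]
Negative coefficients can only come from $z^{l-r_i}c_{j,i}(z)$, whose exponents are $<l$ by (C2). So $m$ is $(i,l)$-decreasing. Since $u_{i,l}(m)=0$, it follows that $u_{i,k}(m)=0$ for all $k\equiv l\pmod{2r_i}$. By \eqref{comm}, $m$ commutes with $P_{i,l}$.
\end{proof}

We can therefore define
\[
W_l=\prod_{j\in I}\psi(P_{j,l}),\qquad G_l=\cdots W_{l+2}W_{l+1}W_l,
\]
where the order of the factors of $W_l$ is irrelevant. The infinite product converges, because $W_k$ involves only the $a_{j,k'}$ with $k'\geq k$.

\begin{prop}\label{key}
For all $i,j\in I$ and $l\in\ZZ$, we have $G_lY_{j,l}G_l^{-1}\in\F_i$.
\end{prop}

\begin{proof}
By Lemma \ref{rankone}(i), for every $k$,
\[
H_k:=G_{i,k+1}W_kG_{i,k}^{-1}=\prod_{i'\neq i}\psi\big(G_{i,k}P_{i',k}G_{i,k}^{-1}\big).
\]
This lies in $\F_i$, by Lemmas \ref{strings} and \ref{rankone}(ii). The product of the $H_k$ telescopes:
\[
H_k\cdots H_{l+1}H_l=G_{i,k+1}\,W_k\cdots W_{l+1}W_l\,G_{i,l}^{-1}.
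\]
As $k\to\infty$ we have $G_{i,k+1}\to1$, so $H:=G_lG_{i,l}^{-1}$ lies in $\F_i$. It has constant term $1$, so $H^{-1}\in\F_i$ too. The monomial $Y_{j,l}$ is $(i,l)$-decreasing, whether or not $j=i$. By Lemma \ref{rankone}(ii),
\[
G_lY_{j,l}G_l^{-1}=H\,\big(G_{i,l}Y_{j,l}G_{i,l}^{-1}\big)\,H^{-1}\in\F_i.\qedhere
\]
\end{proof}

\subsection{The morphism $\chi_{q,t}$}
\begin{lem}\label{negative}
No monomial $<1$ or $<Y_{j,l}$ is dominant.
\end{lem}

\begin{proof}
The function $u(a_{i,k})$ equals $-1$ at $(i,k)$ and at $(i,k+2r_i)$. By (C2), its other nonzero values are at levels strictly between $k$ and $k+2r_i$. In a nonempty product of elements $a_{i,k}$, choose a factor with $k$ minimal and a factor with $k+2r_i$ maximal. They give negative values of $u$ at two different levels. Multiplication by $Y_{j,l}$ can remove at most one of these.
\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}]
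Put $f_{j,l}=G_lY_{j,l}G_l^{-1}$. It is $Y_{j,l}$ plus terms in lower monomials, and none of those is dominant by Lemma \ref{negative}. By Proposition \ref{key}, Lemma \ref{triangular}(ii) applies to $f_{j,l}$ for every $i$. By induction on the degree, $f_{j,l}$ has finitely many terms in each degree, with coefficients in $\ZZ[t^{\pm1}]$, and it belongs to $\K^\infty$.

For fixed $l$ the $f_{j,l}$ commute, since they are conjugates of the $Y_{j,l}$ by the same element. Define $\chi_{q,t}(X^x)$ as the product of the $f_{j,l}^{x_{j,l}}$, with $l$ increasing from left to right. Properties (1)--(3) are immediate, and (1) gives injectivity.

Let $m$ be dominant and put $M=Y^{u(m)}$. The monomial $m.M^{-1}$ is $i$-neutral for all $i$. So
\begin{equation}\label{standard}
E_t(m)=mM^{-1}\chi_{q,t}(X^{u(m)})
\end{equation}
lies in $\K^\infty$, and it is $m$ plus terms in lower monomials. Subtract multiples of the $E_t(m')$, for dominant $m'<m$, so as to remove the other dominant monomials one degree at a time. The limit is $F_t(m)$. It is unique because a nonzero element of $\K^\infty$ contains a dominant monomial.

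Finally, by Lemma \ref{negative}, any map satisfying (1) and (2) sends $1$ to $1$ and $X_{j,l}$ to $F_t(Y_{j,l})=f_{j,l}$. It is then determined by (3).
\end{proof}

\subsection{The specialization $t=1$}\label{tone}
At $t=1$ we obtain a ring homomorphism $\chi_{q,1}$. In finite type, $\hat\Pi\circ\chi_{q,1}=\chi_q$. To see this, note that a nontrivial Laurent monomial in the $a_{i,k}$ has $u\neq0$, as one sees at the smallest $k$ occurring. So by (F1), $\chi_q(X_{j,l})$ lifts uniquely to a combination of monomials $\leq Y_{j,l}$.

By (F1) again, $\chi_q(X_{j,l})$ is a finite combination of the $\hat\Pi(E_i(m))|_{t=1}$. We may take every $m\leq Y_{j,l}$, because the maximal $\hat\Pi(m)$ occur in $\chi_q(X_{j,l})$. Hence the lift lies in $\K_i|_{t=1}$ for all $i$. By Lemma \ref{negative} and Lemma \ref{triangular}(i), whose proof also works at $t=1$, it equals $F_t(Y_{j,l})|_{t=1}$.

\section{$\epsilon,t$-characters in the root of unity case}\label{secroot}

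\subsection{Construction of $\chi_{\epsilon,t}$}
Let $s>2r$. For a monomial $m$ of $\Yh_t$, let $p_s(m)$ be obtained by reducing all levels modulo $s$, and let $\sigma m$ be obtained by raising all levels by $s$. Each $b\in\{\Lambda,d_1,d_2\}$ is invariant under $\sigma$, and its definition gives
\begin{equation}\label{periodize}
b(p_sm,p_sm')=\sum_{k\in\ZZ}b(m,\sigma^km').
\end{equation}
Only finitely many terms are nonzero. Define a bicharacter $N$ and a $\ZZ[t^{\pm1}]$-linear map $\tau:\Yh_t\to\Yh_t^s$ by
\[
N(m,m')=\sum_{k>0}\Lambda(m,\sigma^km'),\qquad \tau(m)=t^{N(m,m)}p_s(m).
\]
The map $\tau$ preserves degrees, so it extends to the completions.

\begin{lem}\label{wick}
For monomials $m,m'$, we have $\tau(mm')=t^{2N(m',m)}\tau(m)\tau(m')$.
\end{lem}

\begin{proof}
By \eqref{periodize}, $\Lambda(p_sm,p_sm')=\Lambda(m,m')+N(m,m')-N(m',m)$. Both $\tau(mm')$ and $\tau(m)\tau(m')$ are powers of $t$ times $p_s(m.m')$. The difference of the exponents is
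\[
\Lambda(m,m')+N(m,m')+N(m',m)-\Lambda(p_sm,p_sm')=2N(m',m).\qedhere
\]
\end{proof}

Let $Z,Z'$ be symbols $Y^{\pm1}$ or $A^{-1}$, and suppose that the level of $Z$ is at least that of $Z'$. Since $s>2r$, we have $N(Z',Z)=0$. Hence
\[
\tau(Z_1\cdots Z_h)=p_s(Z_1)\cdots p_s(Z_h)
\]
whenever the levels of $Z_1,\dots,Z_h$ weakly decrease. This is the definition of the map $\tau_{s,t}$ in \cite{H3}, so $\tau=\tau_{s,t}$.

For $X^x\in\Rep^s$, let $X^{\tilde x}\in\Rep$ be its lift with levels in $\{0,\dots,s-1\}$. Define the $\ZZ$-linear map $\chi_{\epsilon,t}:\Rep^s\to\Yh_t^{s,\infty}$ by
\[
\chi_{\epsilon,t}(X^x)=\tau\big(\chi_{q,t}(X^{\tilde x})\big).
\]

\begin{thm}\label{root}
The map $\chi_{\epsilon,t}$ has the following properties.
\begin{enumerate}
\item $\chi_{\epsilon,t}(X^x)$ is $Y^x$ plus terms in monomials $<Y^x$, and $\chi_{\epsilon,t}$ is injective.
\item At $t=1$ it is the ring homomorphism with $X_{j,l}\mapsto p_s(\chi_{q,1}(X_{j,l}))$. In finite type, $\hat\Pi\circ\chi_{\epsilon,1}=\chi_\epsilon$.
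\item Its image lies in $\K^{s,\infty}$, and so in the completed kernel of every $S_{i,t}$.
\item If $\chi_{q,t}(X^{\tilde x})=\sum_m\lambda_m(t)\,m^\circ$, then
\[
\chi_{\epsilon,t}(X^x)=\sum_m\lambda_m(t)\,t^{D(m)}\,(p_sm)^\circ,\qquad D(m)=\sum_{k>0}(d_1+d_2)(m,\sigma^km).
\]
\end{enumerate}
\end{thm}

In the notation of \cite{H3}, $\sigma^km=m[-ks]$ and $D=D_1^-+D_2^-$. Part (1) follows from Theorem \ref{generic}, because $N$ vanishes on monomials in the $Y$'s. Part (2) follows from $\tau|_{t=1}=p_s$, together with Section \ref{tone} and (F2). It remains to prove (3) and (4).

\subsection{The image of $\chi_{\epsilon,t}$}
\begin{proof}[Proof of (3)]
By Theorem \ref{generic} and continuity, it suffices to show that $\tau(\K_i)\subset\K_i^s$. By Lemma \ref{basis}, we need only consider $nf$, where $n$ is $i$-neutral and $f=e_{i,l_1}\cdots e_{i,l_h}$ with $l_1\geq\dots\geq l_h$.

Let $l\geq l'$, and let $m$ and $m'$ be monomials of $e_{i,l}$ and $e_{i,l'}$. For $k>0$, $\sigma^km$ is a monomial of $e_{i,l+ks}$, and $l+ks-l'>2r_i$. So $N(m',m)=0$ by \eqref{table}. It follows from Lemma \ref{wick} that $\tau(f)$ is the product $e_{i,l_1}\cdots e_{i,l_h}$ formed in $\Yh_t^s$.

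Each $\sigma^kn$ is $i$-neutral, so $N(a_{i,l},n)=0$ for all $l$. Therefore $N(m',n)$ takes the same value $c$ on all the monomials $m'$ of $f$. Lemma \ref{wick} gives $\tau(nf)=t^{2c}\tau(n)\tau(f)$. This lies in $\K_i^s$, because $p_s(n)$ is $i$-neutral.
\end{proof}

\subsection{The formula for $\chi_{\epsilon,t}$}
\begin{proof}[Proof of (4)]
By definition, $\tau(m^\circ)=t^{e}(p_sm)^\circ$ with
\[
e=N(m,m)+d_1(p_sm,p_sm)-d_1(m,m).
\]
By \eqref{dd} and \eqref{periodize},
\begin{align*}
N(m,m)&=\sum_{k>0}\big(d_2(m,\sigma^km)-d_1(\sigma^km,m)\big),\\
d_1(p_sm,p_sm)-d_1(m,m)&=\sum_{k>0}\big(d_1(m,\sigma^km)+d_1(\sigma^km,m)\big).
\end{align*}
Adding the two lines gives $e=D(m)$.
\end{proof}

\section{Applications}\label{applications}

We now recover the analogs of Kazhdan--Lusztig polynomials at roots of unity \cite[Theorems 6.5 and 6.7]{H3}, by the usual argument of \cite{KL}. Let $s>2r$. For a dominant monomial $m$ of $\Yh_t^s$, define $E_t(m)$ by \eqref{standard}, with $\chi_{\epsilon,t}$ in place of $\chi_{q,t}$. By Theorem \ref{root}, it lies in $\K^{s,\infty}$ and is $m$ plus terms in lower monomials.

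\begin{thm}\label{kl}
There is a unique family of bar invariant elements $L_t(m)\in\K^{s,\infty}$, indexed by the dominant monomials, such that $L_t(m)$ is $m$ plus terms in lower monomials and
\[
E_t(m)=L_t(m)+\sum_{m'<m}P_{m',m}(t)L_t(m'),\qquad P_{m',m}(t)\in t^{-1}\ZZ[t^{-1}].
\]
If $M=Y^{u(m)}$ and $m=n.M$, then $L_t(m)$ is obtained from $L_t(M)$ by the substitution $m'\mapsto n.m'$. In finite type, only finitely many dominant monomials are $\leq m$.
\end{thm}

\begin{proof}
Intervals of monomials are finite. So the unitriangular matrices with off-diagonal entries in $t^{-1}\ZZ[t^{-1}]$ form a group. It is therefore equivalent to find a bar invariant element
\[
L_t(m)=E_t(m)+\sum_{m'<m}Q_{m'}E_t(m'),\qquad Q_{m'}\in t^{-1}\ZZ[t^{-1}].
\]
Suppose that the $Q_{m'}$ with $\deg m'<d$ have been chosen, and that the partial sum $L$ is bar invariant in degrees $<d$. Since $\overline L-L\in\K^{s,\infty}$, its part of degree $d$ is a sum $\sum\mu_{m'}m'$ over dominant $m'<m$. Moreover $\overline{\mu_{m'}}=-\mu_{m'}$. Invariance in degree $d$ requires $Q_{m'}-\overline{Q_{m'}}=\mu_{m'}$, and this has exactly one solution in $t^{-1}\ZZ[t^{-1}]$. Existence and uniqueness follow by induction on $d$.

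The monomial $n$ commutes with every $a_{i,l}$. On monomials $m'\leq M$, the substitution $m'\mapsto n.m'$ is thus left multiplication by $t^{-\Lambda(n,M)}n$. It sends $E_t(m')$ to $E_t(n.m')$ and commutes with the bar involution. By uniqueness it sends $L_t(M)$ to $L_t(m)$.

In finite type there are $\rho_i>0$ with $\sum_i\rho_iC_{i,j}>0$ for all $j$ \cite[Theorem 4.3]{Kac}. The function $\sum_{i,l}\rho_iu_{i,l}$ is nonnegative on dominant monomials, and each factor $A_{j,k}^{-1}$ lowers it by $\sum_i\rho_iC_{i,j}$. So the dominant monomials $\leq m$ have bounded degree. As $I\times\ZZ/s\ZZ$ is finite, there are finitely many of them.
\end{proof}

\section{Complements}\label{complements}

Outside the statements about finite type, the proofs used only (C1) and (C2). The check in Section \ref{cartan} applies as soon as every edge of the Dynkin diagram has $C_{i,j}=-1$ or $C_{j,i}=-1$. This includes $A_2^{(2)}$, where $(r_1,r_2)=(1,4)$, $c_{1,2}(z)=[4]_z$ and $c_{2,1}(z)=1$.

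Conditions (C1) and (C2) also hold for $A_1^{(1)}$ in the normalization of \cite{H3}, namely $r_1=r_2=2$ and $c_{1,2}(z)=c_{2,1}(z)=z+z^{-1}$. So Theorems \ref{generic}, \ref{root} and \ref{kl} hold in these two types as well. In particular the algorithms are well defined for them, as conjectured in \cite[Section 4.3.2]{H3}.

\section*{Notations}

\begin{center}
\begin{tabular}{lll}
$r$, $s$, $c_{i,j}(z)$ & Cartan data and order of $\epsilon$ & Section 2.1\\
$m.m'$, $u_{i,l}$, $\hat\Pi$ & commutative product and exponents & Section 3.1\\
$\Lambda$, $d_1$, $d_2$ & bicharacters & Section 3.1\\
$\Yh_t^s$, $m^\circ$, $a_{i,l}$ & deformed algebra and its elements & Section 3.2\\
$e_{i,l}$, $E_i(m)$, $\K_i^s$, $\K^{s,\infty}$ & rank one algebras and their intersection & Section 3.3\\
$\F$, $\F_i$, $\psi$ & formal series & Section 4.1\\
$G_{i,l}$, $P_{i,l}$, $W_l$, $G_l$ & dilogarithm products and their arguments & Sections 4.2, 4.3\\
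$p_s$, $\sigma$, $N$, $\tau$ & passage to roots of unity & Section 5.1
\end{tabular}
\end{center}

\end{document}
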